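\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\OO}{\mathscr O}
\newcommand{\W}{\mathcal W}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{conventions*}{Conventions}
\numberwithin{equation}{section}

\title[Hilbert schemes of the loci $W_d$]{The Hilbert scheme of the loci $W_d$ in a Jacobian \\ and Torelli fibres in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

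\begin{document}

\begin{abstract}
Let $C$ be a smooth curve of genus $g$ over an algebraically closed field of any characteristic, with Jacobian $J$. For every $d\leq g-1$ we determine the component of $\Hilb_J$ through the locus $W_d$ of effective classes of degree $d$. If $C$ is hyperelliptic, it is the product of $J$ with the scheme of $d\times(g-1-d)$ bilinear forms of square zero. Its multiplicity is $\binom{g-1}{d}$, except in characteristic $2$, where it is $2^{d(g-1-d)}$. The case $d=1$ in characteristic different from $2$ is a theorem of Ricolfi. We deduce the structure of the hyperelliptic Torelli fibres and of the moduli spaces of Picard sheaves in characteristic $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Main result}
Let $C$ be a smooth curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $p\geq 0$, and let $J$ be its Jacobian. Fix integers $d,e\geq 0$ with
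\[
d+e=g-1.
\]
The effective classes of degree $d$ form a subvariety $W_d\subset\Pic^dC\cong J$. We denote by
\[
\Hilb_{W_d/J}\subset \Hilb_J
\]
the connected component of the Hilbert scheme through $[W_d]$.

The variety $W_1$ is the Abel--Jacobi curve. Griffiths \cite{Gr} and Lange--Sernesi \cite{LS} found that, when $C$ is hyperelliptic, it has $g-2$ first order deformations beyond the translations. Ricolfi \cite{Ri} then proved that for hyperelliptic $C$ one has
\begin{equation}\label{ricolfi}
\Hilb_{W_1/J}\cong J\times\Spec k[s_1,\dots,s_{g-2}]/(s_1,\dots,s_{g-2})^2,\qquad\textrm{provided }p\neq 2.
\end{equation}
We remove both restrictions, $d=1$ and $p\neq 2$. To a $d\times e$ matrix $m=(m_{ij})$ attach the polynomial $m(\lambda,\mu)=\sum m_{ij}\lambda_i\mu_j$, and set
\begin{equation}\label{Rde}
R_{d,e}=\bigl\{\,m \mid m(\lambda,\mu)^2=0\,\bigr\}\subset\mathbb A^{de}.
\end{equation}
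That is, the ideal of $R_{d,e}$ is generated by the coefficients of $m(\lambda,\mu)^2$ as a polynomial in $\lambda$ and $\mu$. This is an artinian scheme of embedding dimension $de$.

\begin{theorem}\label{thm:main}
Let $C$ be a curve of genus $g\geq 2$ in any characteristic, and let $0\leq d\leq g-1$. There is an isomorphism of $k$-schemes
\[
\Hilb_{W_d/J}\,\cong\,
\begin{cases}
J\times R_{d,e} & \textrm{if $C$ is hyperelliptic,}\\
J & \textrm{otherwise.}
\end{cases}
\]
The length of $R_{d,e}$ is $\binom{g-1}{d}$ if $p\neq 2$, and $2^{de}$ if $p=2$.
\end{theorem}

For $d=1$ and $p\neq 2$ this is \eqref{ricolfi}. For $p=2$ it shows that \eqref{ricolfi} fails for every hyperelliptic curve of genus $g\geq 4$. For $2\leq d\leq g-3$ the hyperelliptic $W_d$ is singular (its local equations over $\mathbb C$ were found by Budur--Doan \cite{BD}), and the nilradical of the Hilbert scheme no longer has square zero in any characteristic.

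Over $\mathbb C$, the non-hyperelliptic case follows from the work of Lombardi--Tirabassi \cite{LT}, who proved that for $1\leq d\leq g-2$ all deformations of $W_d$ then come from $C$. They expected this to persist for hyperelliptic curves, at least when $d\neq 2$. It does not, for any $2\leq d\leq g-3$: see Corollary \ref{cor:LT}.

\subsection*{Interpretation}
For $d=1$, the artinian factor is a fibre of the Torelli morphism of stacks $\tau_g\colon\mathcal M_g\to\mathcal A_g$. In \cite{Ri} this fibre is computed first, from an immersion theorem of Oort--Steenbrink \cite{OS} that requires $p\neq 2$. In characteristic $2$, Landesman \cite{La} showed that the $g-2$ tangent directions of the fibre are tangent to the hyperelliptic locus. We compute the Hilbert scheme directly, and obtain the whole fibre as a consequence.

\begin{theorem}\label{thm:torelli}
The fibre of $\tau_g$ over a hyperelliptic Jacobian is $R_{1,g-2}$. In characteristic $2$ it is therefore
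\[
\Spec k[s_1,\dots,s_{g-2}]/(s_1^2,\dots,s_{g-2}^2).
\]
\end{theorem}

\subsection*{Moduli of Picard sheaves}
Let $F$ be a Picard sheaf on $J$, that is, the Fourier--Mukai transform of a line bundle of degree at most $g-1$ on $C$. Its deformations were studied by Mukai \cite{Mu1,Mu2}. The next result is proved in \cite{Ri} for $p\neq 2$.

\begin{theorem}\label{thm:picard}
Let $C$ be hyperelliptic, in any characteristic. The twists and translates of $F$ are the points of an open subspace $M(F)$ of the moduli space $\Spl_J$ of simple sheaves, and
\[
M(F)\cong\Pic^0J\times J\times R_{1,g-2}.
\]
\end{theorem}

\subsection*{Strategy}
We exploit the decomposition $\Theta=W_d+W_e$ of the theta divisor. In Section \ref{sec:duality} we extend the theta duality of Pareschi--Popa \cite{PP2} to infinitesimal families. It shows that deforming $W_d$ amounts to deforming this decomposition on a dense open set, so the singularities of $W_d$ never have to be examined. In Section \ref{sec:gauss} we use the Gauss map of $\Theta$, in the spirit of Andreotti \cite{An}, to attach a matrix $m$ to each deformation, and the residue theorem gives $m(\lambda,\mu)^2=0$. In Section \ref{sec:proof} we write down a family over $R_{d,e}$. Section \ref{sec:app} contains the applications.

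\begin{conventions*}
Curves are smooth, projective and connected. The letter $A$ denotes an artinian local $k$-algebra with residue field $k$ and maximal ideal $\mm$, and $X_A=X\times\Spec A$. Deformations are flat, and $k$-points are also regarded as constant $A$-points. We write $J^n=\Pic^nC$ and keep $W_d$, with its reduced structure, inside $J^d$. We put $\Theta=W_{g-1}$, and $K$ is the canonical class of $C$. Every cotangent space of $J^n$ is identified with $H^0(K)$. Recall that the Abel map $\mathsf a\colon C_d\to W_d$ from the symmetric product is an isomorphism over the locus where $h^0(D)=1$, and that there the conormal space of $W_d$ at $[D]$ is $H^0(K-D)$.
\end{conventions*}

\section{Theta duality and the Hilbert scheme}\label{sec:duality}

In this section $C$ is any curve of genus $g\geq 2$.

\subsection{Cohomology on $W_d$}
The two lemmas below are known; see Kempf \cite{Ke} for the first, and compare \cite[Prop.~4.4]{PP1} for the second. We include proofs valid in all characteristics.

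\begin{lemma}\label{lem:kempf}
One has $R\mathsf a_\ast\OO_{C_d}=\OO_{W_d}$.
\end{lemma}

\begin{proof}
Locally on $J^d$, the cohomology of a Poincar\'e bundle is computed by a map $\OO^n\to\OO^{n+e}$ with $n\geq1$. Then $C_d$ is the zero scheme of the induced section of $\OO(1)^{n+e}$ on $\mathbb P^{n-1}\times J^d$. It has the expected dimension, so the Koszul complex resolves $\OO_{C_d}$. The term in degree $-j<0$ is a sum of copies of $\OO(-j)$. Its derived direct image vanishes for $j<n$, and lies in total degree $n-1-j<0$ for $j\geq n$. Hence $R^i\mathsf a_\ast\OO_{C_d}=0$ for $i>0$, and $\OO_{J^d}\to\mathsf a_\ast\OO_{C_d}$ is onto. Its image is $\OO_{W_d}$ because $C_d$ is reduced.
\end{proof}

\begin{lemma}\label{lem:vanishing}
Let $w\in J^e(k)$ lie outside $W_e$. Then $\OO(\Theta-w)|_{W_d}$ has no higher cohomology, and the equation of the translate $\Theta-w$ is a basis of its space of sections.
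\end{lemma}

\begin{proof}
For a line bundle $L$ on $C$, let $L^{[d]}$ be the bundle on $C_d$ with fibres $H^0(L|_D)$, and put $N_{d,L}=\det L^{[d]}$. For $r\in C$ and $d\geq 1$, restriction to the ample divisor $C_{d-1}+r$ gives
\begin{equation}\label{eq:N}
0\to N_{d,L}\to N_{d,L(r)}\to N_{d-1,L}\to 0.
\end{equation}
We claim that $h^0(N_{d,L})=\binom{h^0(L)}{d}$ for all $L$. The map $\bigwedge^dH^0(L)\to H^0(N_{d,L})$ is injective: evaluate at the $d$-element subsets of a set of $h^0(L)$ points imposing independent conditions on $H^0(L)$. Conversely, if $h^0(L)=0$ and $d\geq 1$ then $h^0(N_{d,L})=0$, since the pullback of $N_{d,L}$ to $C^d$ embeds in $L^{\boxtimes d}$. The upper bound now follows by induction on $h^0(L)$, applying \eqref{eq:N} to $L(-r)$ for general $r$.

If $h^1(L)=0$, the claim shows that \eqref{eq:N} is exact on global sections. We deduce by induction on $d$ that $H^i(N_{d,L})=0$ for $i>0$. Indeed, by the inductive hypothesis this group injects into $H^i(N_{d,L(nr)})$ for all $n\geq0$, and the latter is zero for large $n$ by Serre vanishing.

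Now take $L=K-w$, so that $h^1(L)=0$ and $h^0(L)=d$. The map $H^0(L)\otimes\OO\to L^{[d]}$ computes the cohomology of the bundles $L(-D)$, which are Serre dual to the bundles $w+D$. So its determinant, a basis of $H^0(N_{d,L})$, is an equation of $\mathsf a^\ast(\Theta-w)$. We conclude by Lemma \ref{lem:kempf}.
\end{proof}

\subsection{Theta duality in families}
Let $\W\subset J^d_A$ be a closed subscheme, flat over $A$. Its \emph{theta dual} $T(\W)\subset J^e_A$ is the closed subscheme whose points with values in an $A$-algebra $B$ are the $w$ such that $\W_B+w\subset\Theta_B$. Its formation commutes with base change. Over a field, this notion is due, up to sign, to Pareschi--Popa \cite{PP2}, and its functorial form to Gulbrandsen--Lahoz \cite{GL}. Over $\mathbb C$, the first assertion below is in \cite[\S 8.1]{PP2}.

\begin{prop}\label{prop:duality}
One has $T(W_d)=W_e$ as schemes. If $\W\subset J^d_A$ is a deformation of $W_d$, then $T(\W)$ is a deformation of $W_e$, and $T(T(\W))=\W$.
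\end{prop}

\begin{proof}
Pull back $\OO(\Theta)$ along the sum map $\W\times J^e\to J^{g-1}$. Locally on $J^e_A$, its derived direct image is computed, compatibly with base change, by a complex $Q^0\to\dots\to Q^d$ of finite free modules. The equation of $\Theta$ gives a cycle $\OO\to Q^0$, whose zero scheme is $T(\W)$. Dualising, we get a complex of free modules
\[
P_\bullet\colon\quad P_{d+1}\to\dots\to P_1\to P_0=\OO,\qquad H_0(P_\bullet)=\OO_{T(\W)}.
\]
By Lemma \ref{lem:vanishing}, $P_\bullet\otimes_Ak$ is exact away from $W_e$, which has codimension $d+1$. By the acyclicity lemma \cite[Lemma 20.11]{Ei}, it is a resolution of $\OO_{T(W_d)}$. Filtering $A$ by ideals with successive quotients $k$, we see that $P_\bullet$ is a resolution as well. Hence $\mathrm{Tor}_1^A(\OO_{T(\W)},k)=0$, and $T(\W)$ is flat.

The scheme $T(W_d)$ has support $W_e$, and the resolution shows that it is Cohen--Macaulay. It is thus enough to check that it is generically reduced. Take $D'\in C_e$ with $h^0(D')=1$, and $d+1$ points imposing independent conditions on the $(d+1)$-dimensional space $H^0(K-D')$. As $D$ runs over the sums of $d$ of these points, the lines $H^0(K-D-D')$ span $H^0(K-D')$. A tangent vector to $T(W_d)$ at $[D']$ is tangent to $\Theta$ at each $[D+D']$, so it annihilates $H^0(K-D')$. The tangent space therefore has dimension at most $e$, as required.

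Finally, $\W\subset T(T(\W))$ is an inclusion of flat $A$-schemes with the same closed fibre, hence an equality.
\end{proof}

\subsection{A slice for the translation action}\label{sec:slice}
Fix a reduced divisor
\[
D_0+D_0',\qquad D_0=r_1+\dots+r_d,\qquad D_0'=s_1+\dots+s_e,
\]
with $h^0(D_0+D_0')=1$, and put $z_0=[D_0]$, $w_0=[D_0']$. Let $H=\Hilb_{W_d/J}$. Let $H^\wedge$ and $J^\wedge$ be the formal completions of $H$ at $[W_d]$ and of $J$ at $0$. Define a closed formal subscheme $S\subset H^\wedge$ by
\[
S(A)=\bigl\{\,\W\in H^\wedge(A)\mid z_0\in\W(A),\ w_0\in T(\W)(A)\,\bigr\}.
\]

\begin{lemma}\label{lem:slice}
Translation gives an isomorphism $J^\wedge\times S\to H^\wedge$. If $S$ is artinian, it gives an isomorphism $J\times S\to H$.
\end{lemma}

\begin{proof}
Let $\W\in H^\wedge(A)$ and $t\in J^\wedge(A)$. Then $\W-t$ lies in $S(A)$ if and only if $(z_0+t,w_0-t)$ is a point of $\W\times_AT(\W)$. The sum map $\W\times_AT(\W)\to\Theta_A$ is \'etale at $(z_0,w_0)$, because its source is flat over $A$ and its closed fibre is locally $C_d\times C_e\to C_{g-1}$. So there is exactly one such $t$.

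If $S$ is artinian, $J\times S\to H$ is then \'etale at the origin, and everywhere by equivariance. It is injective on closed points, since a translation preserving $W_d$ preserves $\Theta=W_d+W_e$ and so is trivial. It is thus an open immersion. Its source is proper and $H$ is connected, so it is an isomorphism.
\end{proof}

The next lemma produces points of $S$ from data given only on open sets.

\begin{lemma}\label{lem:extension}
Let $U\subset C_d$ and $U'\subset C_e$ be affine open neighbourhoods of $D_0$ and $D_0'$. Let
\[
z\colon U_A\to J^d_A,\qquad w\colon U'_A\to J^e_A
\]
be $A$-morphisms lifting the Abel maps, with $z(D_0)=z_0$ and $w(D_0')=w_0$. Assume that $z(D)+w(D')\in\Theta(A)$ for general $(D,D')\in(U\times U')(k)$. Then $z$ factors through some $\W\in S(A)$.
\end{lemma}

\begin{proof}
Since $U\times U'$ is integral, $z+w$ maps all of $(U\times U')_A$ into $\Theta$. Let $\W\subset J^d_A$ be the largest closed subscheme such that $\mathrm{id}+w$ maps $\W\times U'$ into $\Theta$. Over an affine open $\Spec B\subset J^d_A$, the preimage of $\Theta$ is defined by an ideal of $B\otimes_k\OO(U')$, and $\W$ is cut out by the coefficients of its elements in a $k$-basis of $\OO(U')$. This construction commutes with base change. As $U'\to W_e$ is a dominant map of varieties, the closed fibre of $\W$ is $T(W_e)=W_d$. By construction $z$ factors through $\W$, and $\W+w_0\subset\Theta_A$.

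It remains to prove that $\W$ is flat. Let $\Spec B\subset\W$ be a non-empty affine open. The map $z^\ast\colon B\to k(U)\otimes_kA$ is injective modulo $\mm$, because $W_d$ is integral and dominated by $U$. Lift a $k$-basis of $B/\mm B$ to $B$. The lifts generate $B$ over $A$, since $\mm$ is nilpotent. Their images in the free module $k(U)\otimes_kA$ are independent modulo $\mm$, hence independent over $A$. So $B$ is free.
\end{proof}

\section{The Gauss map of a hyperelliptic theta divisor}\label{sec:gauss}

In this section $C$ is hyperelliptic and $d,e\geq 1$. We embed $S$ in $R_{d,e}$.

\subsection{Coordinates}\label{sec:coord}
Choose the double cover $x\colon C\to\mathbb P^1$ to be unramified over $\infty$. In every characteristic, $C$ has an affine equation
\[
y^2+h(x)y=f(x),\qquad \deg h\leq g+1,\quad\deg f\leq 2g+2.
\]
We denote the hyperelliptic involution by a bar, and put
\[
Y=y-\bar y=2y+h.
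\]
The function $y$ has poles of order at most $g+1$ over $\infty$, and $Y$ does not vanish at the finite unramified points. The regular differentials are the $\phi(x)\,dx/Y$ with $\deg\phi\leq g-1$ \cite[\S 7.4]{Li}. We identify $H^0(K)$ with this space of polynomials.

Call a divisor $E=v_1+\dots+v_{n}$ \emph{good} if the values $x(v_i)$ are finite, distinct, and not branch points. Good divisors of degree $g-1$ have $h^0=1$, so they form an open subset of $C_{g-1}$ which maps isomorphically onto an open subset $\Theta^\circ\subset\Theta$. The conormal line of $\Theta$ at $E\in\Theta^\circ$ is spanned by
\[
\gamma(E)=\prod_i\,(x-x(v_i)).
\]
This Gauss map $\gamma$ is an \'etale morphism from $\Theta^\circ$ to the affine space of monic polynomials of degree $g-1$.

In Section \ref{sec:slice} we take $D_0+D_0'$ to be good, and we set
\[
b_i=x(r_i),\quad a_j=x(s_j),\quad u_0=\prod_{i=1}^d(x-b_i),\quad q_0=\prod_{j=1}^e(x-a_j),\quad\phi_0=u_0q_0.
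\]
The polynomials $\phi_0$, $\phi_0/(x-b_i)$ and $\phi_0/(x-a_j)$ form a basis of $H^0(K)$. The first $d+1$ of them span $H^0(K-D_0')$.

\subsection{The matrix of a deformation}
Let $\W\in S(A)$. By Proposition \ref{prop:duality}, $T(\W)$ is smooth over $A$ at $w_0$. Its conormal space along $w_0$ is a direct summand
\[
V\subset H^0(K)\otimes A
\]
lifting $H^0(K-D_0')$. Consider the dense open subscheme $X=(\W+w_0)\cap\Theta^\circ_A$ of $\W+w_0$. If $z+w_0$ is a point of $X$, with values in any $A$-algebra, then $z+T(\W)\subset\Theta$. Comparing conormal spaces, we see that $\gamma$ maps $X$ into $V$. In particular $\phi_0=\gamma(z_0+w_0)\in V$. So there are unique elements $m_{ij}\in\mm$ such that $V$ has basis $\phi_0,\phi_0F_1,\dots,\phi_0F_d$, where
\begin{equation}\label{eq:Fi}
F_i=\frac1{x-b_i}+\sum_{j=1}^e\frac{m_{ij}}{(b_i-a_j)(x-a_j)}.
\end{equation}
Let $V_1\cong\mathbb A^d_A$ be the scheme of monic polynomials of degree $g-1$ in $V$.

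\begin{lemma}\label{lem:open}
The scheme $X$ is open in $\gamma^{-1}(V_1)$. The rule $\W\mapsto(m_{ij})$ is a closed immersion of $S$ into the completion of $\mathbb A^{de}$ at the origin.
\end{lemma}

\begin{proof}
The inclusion $X\subset\gamma^{-1}(V_1)$ is a closed immersion of flat $A$-schemes. Both closed fibres are smooth of pure dimension $d$, so it is an open immersion on closed fibres, hence an open immersion. The set underlying $X$ does not depend on $\W$, so $V$ determines $X$. Since $\W$ is flat with integral closed fibre, $\W+w_0$ is the schematic closure of $X$. Thus the rule, which is functorial in $A$, is injective. In particular it is injective on tangent spaces, so it is a closed immersion.
\end{proof}

\subsection{The equations}
The following computation is exact: it holds over every $A$, and not just to second order in $\mm$.

\begin{lemma}\label{lem:square}
Let $c\in k$, and let $\phi=(x-c)\psi$ be an element of $V$. Assume that $\phi$ reduces modulo $\mm$ to a polynomial of degree $g-1$ whose roots are distinct and are not branch points, and that $q_0(c)\neq0$. Then
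\[
t(\psi)^2=0
\]
for every $A$-linear form $t$ on $H^0(K)\otimes A$ vanishing on $V$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is monic. Its reduction is divisible by $q_0$. By Hensel's lemma there are $v_1,\dots,v_{g-1}\in C(A)$ lying over the roots of $\phi$, such that $v_1$ is a $k$-point over $c$ and the last $e$ points reduce to $s_1,\dots,s_e$. Put
\[
E=v_1+v_2+\dots+v_{g-1},\qquad E^\ast=\bar v_1+v_2+\dots+v_{g-1}.
\]
Both divisors have Gauss image $\phi$ and reduce to points of $W_d+w_0$. By Lemma \ref{lem:open}, both are $A$-points of $X$.

The form $t$ is a tangent vector to $T(\W)$ along $w_0$. By smoothness it extends to a point $w_0+\tau$ of $T(\W)$ with values in $B=A[\varepsilon]/\varepsilon^3$. Therefore
\begin{equation}\label{eq:inTheta}
[E]+\tau\in\Theta^\circ(B),\qquad [E^\ast]+\tau\in\Theta^\circ(B).
\end{equation}
Fix a point $o\in C$ over $\infty$, and write $\langle G\rangle=\Res_oG\,dx/Y$ for $G\in k(C)\otimes A$. The line bundle $\tau$ on $C_B$ is trivial modulo $\varepsilon$, and the trivialisation lifts over $C\setminus o$ and near $o$. So $\tau$ is given by a transition function
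\[
\chi=1+\varepsilon\chi_1+\varepsilon^2\chi_2,\qquad\chi_i\in k(C)\otimes A.
\]
With a suitable sign convention for Serre duality, $t(\eta)=\langle\chi_1\eta\rangle$ for all $\eta\in H^0(K)\otimes A$.

By \eqref{eq:inTheta}, the section $1$ of $\OO(E)$ lifts to a section of $\OO(E)\otimes\tau$. This is a function $G=1+\varepsilon G_1+\varepsilon^2G_2$, where the $G_i$ are sections of $\OO(E)$ over $(C\setminus o)_A$, such that $\chi G$ is regular at $o$. In other words,
\begin{equation}\label{eq:regular}
G_1+\chi_1\quad\textrm{and}\quad G_2+\chi_1G_1+\chi_2\quad\textrm{are regular at }o.
\end{equation}
The differential $G_2\phi\,dx/Y$ has no pole outside $o$, so $\langle G_2\phi\rangle=0$. Thus $\langle\chi_1G_1\phi\rangle=-\langle\chi_2\phi\rangle$. The same holds for the function $G_1^\ast$ obtained from $E^\ast$, and subtracting gives
\begin{equation}\label{eq:difference}
\langle\chi_1(G_1-G_1^\ast)\phi\rangle=0.
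\end{equation}

By \eqref{eq:regular}, $G_1-G_1^\ast$ is a global section of $\OO(E+\bar v_1)$. On the closed fibre this bundle has $h^0=2$, so its module of sections has at most twice the length of $A$. That module contains the free module on $1$ and $1/(x-c)$, and so equals it. Hence
\[
G_1-G_1^\ast=\kappa'+\frac{\kappa}{x-c},\qquad\kappa,\kappa'\in A.
\]
Since $t(\phi)=0$, equation \eqref{eq:difference} becomes $\kappa\,t(\psi)=0$.

It remains to compute $\kappa$. As $G_1^\ast$ is regular at $v_1$, the polar part of $G_1$ at $v_1$ is $\kappa/(x-c)$. The differential $G_1\psi\,dx/Y$ has poles only at $v_1$ and $o$. By the residue theorem and \eqref{eq:regular},
\[
\kappa\,\frac{\psi(c)}{Y(v_1)}=-\langle G_1\psi\rangle=\langle\chi_1\psi\rangle=t(\psi).
\]
Multiplying by $t(\psi)$ gives the result.
\end{proof}

\begin{prop}\label{prop:upper}
The immersion of Lemma \ref{lem:open} factors through $R_{d,e}$.
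\end{prop}

\begin{proof}
Fix $c\in k$ which is neither a branch point nor a root of $\phi_0$. For $\lambda\in k^d$ put
\[
\phi=\phi_0\sum_i\lambda_i(b_i-c)\bigl(F_i(x)-F_i(c)\bigr)\in V.
\]
Using \eqref{eq:Fi} and the identity $\frac1{x-a}-\frac1{c-a}=\frac{x-c}{(a-c)(x-a)}$, we find that $\phi=(x-c)\psi$ with
\[
\psi=\sum_i\lambda_i\phi_0F_i+\sum_{i,j}\frac{m_{ij}\lambda_i}{a_j-c}\cdot\frac{\phi_0}{x-a_j}.
\]
Modulo $\mm$, this is $q_0$ times the polynomial $\sum\lambda_iu_0/(x-b_i)$, which is an arbitrary polynomial of degree at most $d-1$. So Lemma \ref{lem:square} applies for general $\lambda$. Given $\mu\in k^e$, let $t$ vanish on $V$ and send $\phi_0/(x-a_j)$ to $(a_j-c)\mu_j$. Then $t(\psi)=m(\lambda,\mu)$. Thus $m(\lambda,\mu)^2\in A[\lambda,\mu]$ vanishes on a dense subset of $k^d\times k^e$, so it is the zero polynomial.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

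\subsection{A family over $R_{d,e}$}
We keep the hypotheses and notation of Section \ref{sec:gauss}. Let $\Sigma\subset C(k)$ be a finite set, and let $G$ be a unit of $k(C)\otimes A$. We write $\dv_\Sigma G$ for the Cartier divisor on $C_A$ with local equation $G$ at the points of $\Sigma$, and $1$ elsewhere.

\begin{lemma}\label{lem:principal}
Let $\Sigma$ be the support of a good divisor. Let $\omega\in k(x)\otimes\mm$ be regular outside $x(\Sigma)$ and vanish to order at least $g+1$ at $\infty$. If $\omega^2=0$, then $\dv_\Sigma(1+\omega Y)$ has trivial class in $J(A)$.
\end{lemma}

\begin{proof}
The function $G=1+\omega y$ is regular and invertible outside the disjoint sets $\Sigma$ and $\bar\Sigma$. Since $\omega^2=0$, we have $G=(1+\omega Y)\bar G$. Putting $Z=\dv_\Sigma\bar G$, we get
\[
\dv G=\dv_\Sigma(1+\omega Y)+Z+\bar Z.
\]
The divisor $Z$ has degree $0$, and the hyperelliptic involution acts on $J$ as $-1$. So $Z+\bar Z$ has trivial class.
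\end{proof}

\begin{prop}\label{prop:lower}
There is a closed immersion $R_{d,e}\hookrightarrow S$.
\end{prop}

\begin{proof}
Let $A$ be the coordinate ring of $R_{d,e}$, with its universal matrix $(m_{ij})$. Choose affine neighbourhoods $U$ of $D_0$ and $U'$ of $D_0'$ such that $D+D_0'$ and $D_0+D'$ are good for all $D\in U$ and $D'\in U'$. We write
\[
u=\prod_{v\in D}(x-x(v)),\qquad q=\prod_{v\in D'}(x-x(v)).
\]
For general $(D,D')$ the divisor $D+D'+D_0+D_0'$ is good, and we let $\Sigma$ be its support. We now construct maps $z$ and $w$ as in Lemma \ref{lem:extension}.

\smallskip
\emph{The case $p\neq2$.} Put
\[
\delta_j=\frac{Y(s_j)}{u(a_j)}\sum_i\frac{m_{ij}u(b_i)}{a_j-b_i},\qquad
\delta_i'=\frac{Y(r_i)}{q(b_i)}\sum_j\frac{m_{ij}q(a_j)}{b_i-a_j}.
\]
These are nilpotent functions on $U_A$ and on $U'_A$ respectively. Let $s_j^+$ be the lift of $s_j$ with $x$-coordinate $a_j-\delta_j$, and let $r_i^+$ be the lift of $r_i$ with $x$-coordinate $b_i-\delta_i'$. Define
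\[
z(D)=\Bigl[D+\sum_j(s_j-s_j^+)\Bigr],\qquad w(D')=\Bigl[D'+\sum_i(r_i-r_i^+)\Bigr].
\]
Since $u_0(b_i)=q_0(a_j)=0$, we have $z(D_0)=z_0$ and $w(D_0')=w_0$. For general $(D,D')$, consider
\[
\omega=\frac1{uq}\sum_{i,j}m_{ij}\,\frac{u(b_i)}{x-b_i}\,\frac{q(a_j)}{x-a_j}.
\]
It has square zero by the definition of $R_{d,e}$, and it satisfies the other hypotheses of Lemma \ref{lem:principal}. At $v\in\Sigma$, use the parameter $\xi=x-x(v)$ and write $\omega Y=\delta/\xi+\eta(\xi)$, with $\delta\in\mm$ and $\eta$ regular. From $\omega^2=0$ we get $\delta^2=0$ and $2\delta\eta(0)=0$. As $p\neq2$, the function
\[
\xi(1+\omega Y)=\xi+\delta+\xi\eta(\xi)
\]
vanishes at $\xi=-\delta$, so it is a unit times $\xi+\delta$. Thus $\dv_\Sigma(1+\omega Y)=\sum_{v\in\Sigma}(v^+-v)$, where $v^+$ is the lift of $v$ with $\xi=-\delta$. At $s_j$ and $r_i$ the coefficient $\delta$ equals $\delta_j$ and $\delta'_i$, so the notation is consistent. Lemma \ref{lem:principal} now gives
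\[
z(D)+w(D')=\Bigl[\sum_{v\in D+D'}v^+\Bigr]\in\Theta(A).
\]

\smallskip
\emph{The case $p=2$.} Here $Y=h(x)$. Moreover every element of $k(x)\otimes\mm$ has square zero, because $m_{ij}^2=0$. Put
\[
\lambda_i=(uq_0)(b_i),\qquad\mu_j=(u_0q)(a_j),\qquad \beta=h\cdot d\phi_0/dx.
\]
Note that $\beta$ does not vanish at the roots of $\phi_0$. Let $\phi_1$ and $\phi_2$ be the monic polynomials of degree $g-1$ with
\begin{align*}
\phi_1(b_i)&=\lambda_i, & \phi_1(a_j)&=\beta(a_j)\sum_im_{ij}\lambda_i,\\
\phi_2(a_j)&=\mu_j, & \phi_2(b_i)&=-\beta(b_i)\sum_jm_{ij}\mu_j.
\end{align*}
Then $\phi_1$ depends only on $D$ and reduces to $uq_0$, while $\phi_2$ depends only on $D'$ and reduces to $u_0q$. As $\gamma$ is \'etale, there are unique morphisms $E_1\colon U_A\to\Theta^\circ$ and $E_2\colon U'_A\to\Theta^\circ$ lifting $D+D_0'$ and $D_0+D'$, with $\gamma(E_1)=\phi_1$ and $\gamma(E_2)=\phi_2$. Define
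\[
z(D)=[E_1-D_0'],\qquad w(D')=[E_2-D_0].
\]
Again $z(D_0)=z_0$ and $w(D_0')=w_0$.

Take $(D,D')$ general. Let $\rho\in\mm[x]$ be the polynomial of degree at most $g-2$ that agrees with $-\phi_1\phi_2/h$ at the roots of $\phi_0$. By Lagrange interpolation, its coefficient of $x^{g-2}$ is
\[
-\sum_j\frac{\phi_1\phi_2}{\beta}(a_j)-\sum_i\frac{\phi_1\phi_2}{\beta}(b_i)=-m(\lambda,\mu)+m(\lambda,\mu)=0.
\]
So $\deg\rho\leq g-3$, and Lemma \ref{lem:principal} applies to $\omega=\rho/(\phi_1\phi_2)$. By the choice of $\rho$ we have $\phi_1\phi_2+\rho h=\phi_0\phi_3$, for a polynomial $\phi_3$ reducing to $uq$. Thus $1+\omega Y=\phi_0\phi_3/(\phi_1\phi_2)$, and
\[
\dv_\Sigma(1+\omega Y)=D_0+D_0'+\dv_\Sigma\phi_3-E_1-E_2.
\]
Hence $z(D)+w(D')$ is the class of the relative effective divisor $\dv_\Sigma\phi_3$, and it lies in $\Theta(A)$.

\smallskip
\emph{Conclusion.} In both cases Lemma \ref{lem:extension} gives a morphism $R_{d,e}\to S$. We check that it is injective on tangent spaces. Specialise along a homomorphism $A\to k[\varepsilon]/\varepsilon^2$ for which the family becomes trivial. Then $z(D)+w_0$ is a point of $W_d+w_0$, so the polynomial $\gamma(z(D)+w_0)$ vanishes at every $a_j$.

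If $p\neq2$, this polynomial is $u\prod_j(x-a_j-\delta_j)$, because to first order $2s_j-s_j^+$ is linearly equivalent to the lift of $s_j$ with $x$-coordinate $a_j+\delta_j$. So all $\delta_j$ vanish. If $p=2$, the polynomial is $\phi_1$, so $\sum_im_{ij}\lambda_i=0$ for all $j$. As $D$ varies, the vector $(u(b_i))_i$ fills a dense subset of $k^d$. In both cases it follows that $m=0$.
\end{proof}

\subsection{Non-hyperelliptic curves}
We use the general position theorem in the following form. If $C$ is not hyperelliptic, a general canonical divisor consists of $2g-2$ distinct points, any $g-1$ of which are linearly independent in the canonical embedding. This holds in every characteristic: a curve violating general position is strange \cite[\S 1]{Ra}, and a smooth strange curve is a line or a conic \cite[Theorem IV.3.9]{Ha}.

\begin{prop}\label{prop:nonhyp}
If $C$ is not hyperelliptic and $d,e\geq1$, then $S=\Spec k$.
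\end{prop}

\begin{proof}
By Lemma \ref{lem:slice}, it suffices to show that every first order deformation $\W$ of $W_d$ in $J^d$ is a translation. Let $\nu$ and $\nu'$ be the normal fields of $\W$ and $T(\W)$. The variety
\[
I=\bigl\{\,(D,\phi)\mid D\in C_d,\ h^0(D)=1,\ 0\neq\phi\in H^0(K-D)\,\bigr\}
\]
is smooth of dimension $g$, and carries the regular function $M(D,\phi)=\phi(\nu(D))$. Define $M'(D',\phi)$ from $\nu'$ in the same way. The inclusion $\W+T(\W)\subset\Theta$ gives
\[
M(D,\phi)+M'(D',\phi)=0
\]
whenever $h^0(D+D')=1$ and $\phi\in H^0(K-D-D')$.

Let $\phi$ be general. If two subdivisors of degree $d$ of $\dv\phi$ differ in one point, there is a subdivisor $D'$ of degree $e$ disjoint from both. By general position, $M$ takes the value $-M'(D',\phi)$ on both. So $M$ is constant on the general fibre of the projection $I\to H^0(K)$. This projection is generically \'etale, since $\dv\phi$ is reduced. Hence $M$ is the pullback of a rational function $\ell$ on $H^0(K)$, homogeneous of degree $1$. The projection is also flat, being a quasi-finite map of smooth varieties of the same dimension. So $\ell$ is regular on its image.

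If $\phi\neq0$ is not in the image, the support of $\dv\phi$ contains no $d$ independent points, so it lies in the span of at most $d-1$ points of $C$. Such a span meets $C$ in a finite set. These divisors therefore form a subset of $|K|$ of dimension at most $d-1\leq g-3$. Thus $\ell$ is regular outside codimension $2$, so it is a linear form, that is, a vector in $T_0J$. The field $\nu$ agrees with this constant field on a dense open subset of $W_d$, and hence everywhere, as the normal sheaf is torsion free.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If $d=0$ or $e=0$, any $\W\in S(A)$ satisfies $\W=z_0$ or $T(\W)=w_0$. So $S=\Spec k=R_{d,e}$ by Proposition \ref{prop:duality}. Assume $d,e\geq1$. If $C$ is not hyperelliptic, then $S=\Spec k$ by Proposition \ref{prop:nonhyp}. If $C$ is hyperelliptic, Propositions \ref{prop:upper} and \ref{prop:lower} give closed immersions
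\[
R_{d,e}\hookrightarrow S\hookrightarrow R_{d,e},
\]
which are isomorphisms by comparison of lengths. In all cases, Lemma \ref{lem:slice} gives the stated isomorphism.

It remains to compute the length. The ideal of $R_{d,e}$ is generated by
\[
m_{ij}^2,\qquad 2m_{ij}m_{ij'},\qquad 2m_{ij}m_{i'j},\qquad 2(m_{ij}m_{i'j'}+m_{ij'}m_{i'j}),
\]
for $i\neq i'$ and $j\neq j'$. If $p=2$, only the squares remain, and the length is $2^{de}$. If $p\neq2$, the coordinate ring is spanned by the monomials $m_{i_1j_1}\cdots m_{i_nj_n}$ with $i_1<\dots<i_n$ and $j_1<\dots<j_n$. These are independent, because the relations are satisfied by the commuting elements $\xi_i\wedge\eta_j$ of the exterior algebra on $\xi_1,\dots,\xi_d,\eta_1,\dots,\eta_e$. The length is therefore $\sum_n\binom dn\binom en=\binom{g-1}d$. \qed

\section{Applications}\label{sec:app}

Throughout this section $C$ is hyperelliptic. The first two applications follow the pattern of \cite{Ri}.

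\subsection{Fibres of the Torelli morphism}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Let $\mathcal F=\mathcal M_g\times_{\mathcal A_g}\Spec k$ be the fibre over $J$. As $C$ is hyperelliptic, the precise form of Torelli's theorem \cite{Se} says that every isomorphism from the polarised Jacobian of a curve $C'$ to $J$ is induced by a unique isomorphism $C'\cong C$. So $\mathcal F$ has a single point, with no automorphisms, and it is an artinian local scheme. Its $A$-points are the deformations $\mathcal C$ of $C$ together with an isomorphism of abelian schemes $\alpha\colon\Pic^0(\mathcal C/A)\to J_A$ lifting the identity. By rigidity, such an $\alpha$ automatically respects the polarisations.

Take $d=1$. A point of $H^\wedge(A)$ is a deformation $\mathcal C$ with a morphism $\mathcal C\to J^1_A$ lifting the Abel--Jacobi embedding. By the Albanese property, this morphism induces an $\alpha$ as above. Conversely, since $\mathcal C$ has a section, every $\alpha$ arises in this way, from a morphism which is unique up to translation by $J^\wedge(A)$. Hence
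\[
\mathcal F(A)=H^\wedge(A)/J^\wedge(A)=S(A)
\]
by Lemma \ref{lem:slice}, and $S\cong R_{1,g-2}$.
\end{proof}

\subsection{Moduli spaces of Picard sheaves}

\begin{proof}[Proof of Theorem \ref{thm:picard}]
Take $d=1$, and identify $J^1$ with $J$ and with its dual. Let $\mathcal Z\to H=J\times S$ be the universal curve, and let $F$ be the transform of a line bundle of degree $n\leq g-1$. Every line bundle of degree $n$ on a translate of $C$ has its transform concentrated in degree $1$. The Fourier--Mukai functor is an equivalence \cite[Theorem 2.2]{Mu1}. Moreover, the functor and its inverse preserve flat families of sheaves whose transforms lie in a single fixed degree \cite[Theorem 1.6]{Mu2}. We obtain a morphism
\[
\Pic^n(\mathcal Z/H)\to\Spl_J,
\]
injective on points, whose image consists of the twists and translates of $F$.

Regard a line bundle on a translate of $C$ as a sheaf on $J$. By Nakayama's lemma, a deformation of this sheaf over $A$ is locally cyclic. It is therefore a line bundle on a unique closed subscheme of $J_A$, which is flat over $A$. So the morphism above is bijective on infinitesimal deformations. It is thus \'etale, and an open immersion.

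Finally, restriction identifies $\Pic^0J\times H$ with $\Pic^0(\mathcal Z/H)$, as it does so on fibres. The smooth curve $\mathcal Z$ has a section over $S$, hence over $H$ by translation. So $\Pic^n(\mathcal Z/H)\cong\Pic^0J\times H$, and we conclude by Theorem \ref{thm:main}.
\end{proof}

\subsection{Deformations of $W_d$ not induced by the curve}

\begin{cor}\label{cor:LT}
Let $2\leq d\leq g-3$. There is a first order deformation $\W$ of $W_d$ such that the Abel map does not extend to a morphism $\mathcal C_d\to\W$, for any first order deformation $\mathcal C$ of $C$. In particular, over $\mathbb C$, the blowing-down morphism $\Def_{C_d}\to\Def_{W_d}$ of \cite{LT} is not surjective on tangent spaces.
\end{cor}

\begin{proof}
Let $A=k[\varepsilon]/\varepsilon^2$, and identify each $J^n$ with $J$ using a base point. Let $\W\subset J_A$ be a deformation of $W_d$ for which the Abel map extends. By rigidity \cite[\S 6.1]{GIT} and symmetry, the resulting map $\mathcal C^d\to J_A$ has the form
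\[
(v_1,\dots,v_d)\mapsto \varepsilon t+\sum_i\iota(v_i),
\]
where $t\in T_0J$ and $\iota\colon\mathcal C\to J_A$ lifts the Abel--Jacobi map. If $\nu\in H^0(N_{C/J})$ is the normal field of $\iota$, then the normal field of $\W$ at a general point $\sum v_i$ is $t+\sum\nu(v_i)$. By Theorem \ref{thm:main}, $h^0(N_{C/J})=2g-2$. Constant fields $\nu$ give constant fields on $W_d$, so all such $\W$ lie in a subspace of $H^0(N_{W_d/J})$ of dimension at most $g+(g-2)$. On the other hand, $h^0(N_{W_d/J})=g+de$ by Theorem \ref{thm:main}, and
\[
de-(g-2)=(d-1)(e-1)>0.
\]
This proves the first assertion. The second follows because, over $\mathbb C$ and for $g\geq3$, every deformation of $C_d$ is the symmetric product of a deformation of $C$ \cite{Fa}.
\end{proof}

\end{document}
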